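\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools, booktabs, enumerate}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Xg}{X_{\bar\eta}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\tr}{tr}
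\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Positive entropy in Picard number nine]{Automorphisms of positive entropy on a rationally connected fourfold of Picard number nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational surface with an automorphism of positive entropy has Picard number at least eleven. We show that this bound fails for rationally connected manifolds of every dimension at least four. More precisely, we construct a smooth rationally connected fourfold of Picard number nine with three biregular involutions which generate a free product, and whose product is primitive and of positive entropy.
\end{abstract}

\maketitle

\section{Introduction}\label{intro_sec}

By the theorems of Gromov and Yomdin, the topological entropy of an automorphism of a complex projective manifold is determined by its action on cohomology. Positive entropy therefore requires some room in the N\'eron--Severi group. For abelian surfaces and K3 surfaces, Picard number two is enough. Rational surfaces need much more. By Nagata's work, a rational surface with an automorphism of positive entropy is a blow-up of $\bP^2$ in at least ten points \cite{Nagata61,McMullen07}, so its Picard number is at least eleven. The value eleven is attained by the surfaces of Coble \cite{Coble19} and of McMullen \cite{McMullen07}.

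This article is concerned with the same problem for rationally connected manifolds. Following Zhang \cite{Zhang09}, an automorphism $f$ of $Y$ is called \emph{primitive} if there is no dominant rational map $\pi \colon Y \dashrightarrow S$ with $0 < \dim S < \dim Y$ and $\pi \circ f = g \circ \pi$ for a birational self-map $g$ of $S$. Rationally connected manifolds are one of the three classes expected to carry the primitive automorphisms, and examples are scarce; see \cite[Problem 1.1]{Oguiso14}. Those known to us are built from rational surfaces by products, bundles, Hilbert schemes and blow-ups, or are resolutions of quotients of abelian varieties as in \cite{OT15}. None of them goes below the bound for surfaces, which leads to the following question.

\begin{question}\label{mainq}
Let $Y$ be a smooth projective rationally connected variety with an automorphism of positive entropy. Is $\rho(Y) \geqslant 11$?
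\end{question}

We answer it in the negative, even for primitive automorphisms.

\begin{theorem}\label{mainthm}
There is a smooth complex projective rationally connected fourfold $Y$ with $\rho(Y) = 9$ and three involutions $\iota_1, \iota_2, \iota_3 \in \Aut(Y)$ such that
\begin{enumerate}[(i)]
\item they generate $\bZ/2 * \bZ/2 * \bZ/2$, and this group acts faithfully on $N^1(Y)$;
\item the automorphism $\iota_1 \iota_2 \iota_3$ is primitive and has entropy $2 \log (9 + 4\sqrt{5})$.
\end{enumerate}
\end{theorem}

Since $Y \times \bP^k$ has Picard number ten, Question \ref{mainq} has a negative answer in every dimension at least four. We do not determine the smallest possible Picard number. It is at least three, because an automorphism fixes the nonzero class $K_Y$ and has determinant $\pm 1$ on $N^1(Y)$. We also leave open the case of threefolds, and whether our fourfold is rational.

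The construction starts from a Coble surface and removes divisor classes from it. There are three steps.

\begin{enumerate}[(i)]
\item We take a Coble surface $Z$ with singularities $2A_3 + A_1$. It has Picard number four, carries three Bertini involutions, and is the quotient of a smooth surface $W$ by $\bZ/4$ (Theorem \ref{mainCoble}). Resolving $Z$ would bring the Picard number back to eleven.

\item We form instead a quotient $X$ of $W \times W$ by the dihedral group of order eight. Again $\rho(X) = 4$. The variety $X$ is singular along two surfaces and at three further points. We deform $X$ so that the two surfaces disappear (Theorem \ref{mainSmoothing}). The obstruction space for this deformation is not zero, and it is not automatic that the involutions deform. We settle both points in a single induction, in which the involutions force the obstructions to vanish.

\item The smoothing creates no new divisor class. Resolving the three remaining points creates five (Section \ref{nine_sec}).
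\end{enumerate}

We remark that restrictions on automorphisms of higher-dimensional blow-ups and of threefolds were found in \cite{BC13,Truong17,Lesieutre18}. Our construction uses several older ideas. The involutions in (i) go back to Coble \cite{Coble19}; see also \cite{CD12}. Quotients of the shape used in (ii) were introduced by Fujiki \cite{Fujiki83} for symplectic surfaces and studied further by Menet \cite{Menet22}. The model for the smoothing is the chordal cubic fourfold $\mathrm{Sym}^2 \bP^2$, whose smoothings are governed by plane sextics \cite{Collino82,Hassett00}.

Section \ref{pre_sec} collects the facts on dynamical degrees and deformations that we need. The three steps above occupy \S\ref{coble_sec}, \S\ref{quot_sec} and \S\ref{nine_sec}.

\begin{notation}
The ground field is $\bC$ unless another one is named. We write $N^1(X)$ for the $\bQ$-vector space of Cartier divisors modulo numerical equivalence and $\rho(X)$ for its dimension. For a reduced complex space $X$ we put $\cT^i = \mathcal{E}xt^i(\Omega_X, \cO_X)$ for $i = 0, 1$. Local statements about these sheaves refer to the analytic topology. We set $R_n = \bC[t]/(t^{n+1})$.
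\end{notation}

\section{Preliminaries}\label{pre_sec}

\subsection{Dynamical degrees}

Let $f$ be an automorphism of a smooth projective variety $Y$ of dimension $n$, and let $\lambda_p(f)$ be the spectral radius of $f^*$ on $H^{p,p}(Y)$. We use the following facts, for which see \cite{Oguiso14} and the references given there. The entropy of $f$ is $\max_p \log \lambda_p(f)$. The sequence $\lambda_p(f)$ is log-concave, and $\lambda_{n-1}(f) = \lambda_1(f^{-1})$. Finally, there is a nonzero nef real class $D$ with $f^* D = \lambda_1(f) D$.

\begin{lemma}\label{primitive}
Let $f$ be an automorphism of a smooth projective fourfold $Y$. Assume that the characteristic polynomial of $f^*$ on $N^1(Y)$ is a product of cyclotomic polynomials and one irreducible quadratic polynomial with roots $\lambda > 1$ and $\lambda^{-1}$. Assume also that the corresponding eigenvectors $D_+, D_-$ satisfy $D_+^2 \cdot D_-^2 \neq 0$. Then $f$ is primitive and has entropy $2 \log \lambda$.
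\end{lemma}

\begin{proof}
We have $\lambda_1(f) = \lambda_3(f) = \lambda$. Log-concavity gives $\lambda_2(f) \leqslant \lambda^2$, and equality holds since $D_+^2 \neq 0$. This gives the entropy. We may take $D_\pm$ nef. Then $D = D_+ + D_-$ is nef and big.

Suppose that $\pi \colon Y \dashrightarrow S$ is an equivariant dominant map with $0 < \dim S < 4$. After a Stein factorization, its general fiber is irreducible. The closures of the general fibers form a subvariety of the Chow variety of $Y$ which is birational to $S$, and whose closure is preserved by $f$. Take equivariant resolutions of this closure and of the graph of $\pi$. The new exceptional divisors over $Y$ are permuted by $f$, so the assumptions still hold. Thus we may assume that $\pi$ is a morphism onto a smooth variety on which $f$ induces an automorphism $g$.

If $\lambda_1(g) > 1$, then the real span of the invariant subspace $\pi^* N^1(S)$ contains $D_+$, and hence also its Galois conjugate $D_-$. This contradicts $D^4 > 0$. If $\lambda_1(g) = 1$, there is a nef class $A \neq 0$ with $g^* A = A$. By invariance, $D_+^a \cdot D_-^b \cdot \pi^* A = 0$ whenever $a + b = 3$, because $a \neq b$. Hence $D^3 \cdot \pi^* A = 0$. This is impossible, since $D$ is nef and big and $\pi^* A$ is nef and nonzero.
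\end{proof}

\subsection{Infinitesimal deformations}

We refer to \cite{Sernesi06} for the general theory. Let $X_n$ be a deformation of a reduced space $X$ over $R_n$, where $n \geqslant 1$. Its truncation to $R_1$ defines a section $\sigma \in H^0(\cT^1)$, which we call the \emph{initial class} of $X_n$.

Vector fields act on $\cT^1$. To write the action down, embed a germ $(X, x)$ in $\bC^N$ with a column of equations $f$, and let $f + t f_1$ represent $\sigma$. Lift $\xi \in \cT^0_x$ to $\bC^N$, so that $\xi f = A f$ for a matrix $A$. Then $\xi \cdot \sigma$ is the class of $\xi f_1 - A f_1$.

The extensions of the germ $(X_n, x)$ to $R_{n+1}$, if there are any, form a torsor under $\cT^1_x$. If $f_t = f + t f_1 + \cdots$ defines one of them, then
\[
\exp\bigl(t^n(\xi - A)\bigr) f_t \equiv f_t + t^{n+1} (\xi f_1 - A f_1) \pmod{t^{n+2}}.
\]
Therefore, with a suitable sign convention,
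\begin{equation}\label{translation}
\text{the automorphism $1 + t^n \xi$ of $X_n$ translates this torsor by $\xi \cdot \sigma$.}
\end{equation}

\begin{lemma}\label{local}
Let $\cV \to (\bC^r, 0)$ be a deformation of $(X, x)$ with Kodaira--Spencer map $\kappa$. Let $\alpha \in \bC^r$ and $\sigma = \kappa(\alpha)$, and assume that
\begin{equation}\label{versal}
\cT^1_x = \cT^0_x \cdot \sigma + \kappa(\bC^r).
\end{equation}
\begin{enumerate}
\item\label{local1} Every deformation of $(X, x)$ over $R_n$ with initial class $\sigma$ extends to $R_{n+1}$.
\item\label{local2} For every formal deformation $(X_n)_n$ with initial class $\sigma$, there is a power series $\varphi \in \alpha t + t^2 \bC[[t]]^r$ such that $\varprojlim \widehat{\cO}_{X_n, x}$ is isomorphic over $\bC[[t]]$ to the completed local ring of $\varphi^* \cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\psi_n \colon X_n \to \varphi_n^* \cV$ is an isomorphism over $R_n$, where $\varphi_n$ is a polynomial. For $n = 1$ we take $\varphi_1 = \alpha t$. An extension $X_{n+1}$ differs from the extension given by $\varphi_n^* \cV$ by an element of $\cT^1_x$. By \eqref{translation} and \eqref{versal}, this element can be removed by composing $\psi_n$ with some $1 + t^n \xi$ and adding a term of degree $n + 1$ to $\varphi_n$. We obtain $\psi_{n+1}$ and $\varphi_{n+1}$, which agree with $\psi_n$ and $\varphi_n$ modulo $t^n$. Both statements follow.
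\end{proof}

Now let $X$ be compact with $H^0(\cT^0) = H^2(\cT^0) = 0$. The space $T^1$ of first order deformations fits into an exact sequence
\begin{equation}\label{T1seq}
0 \to H^1(\cT^0) \to T^1 \to H^0(\cT^1) \to 0.
\end{equation}
Infinitesimal deformations of $X$ have no nontrivial automorphisms restricting to the identity on $X$. The extensions $X_n$ of a given $X_{n-1}$, if there are any, form a torsor under $T^1$.

\begin{lemma}\label{global}
Let $X$ be as above, and let $X_n$ be a deformation with initial class $\sigma$ which extends locally to $R_{n+1}$. There is a class $\ob(X_n) \in H^1(\cT^1)$, natural under $\Aut(X)$, which vanishes if and only if $X_n$ extends to $R_{n+1}$. Moreover,
\[
\ob(X_n + \eta) = \ob(X_n) + \eta \cdot \sigma \quad \text{for } \eta \in H^1(\cT^0).
\]
\end{lemma}

\begin{proof}
The isomorphism classes of local extensions form a $\cT^1$-torsor, and we let $\ob(X_n)$ be its class. A section of this torsor gives local extensions which are isomorphic on overlaps. The obstruction to gluing them lies in $H^2(\cT^0) = 0$. If $\eta$ is given by a cocycle $(\xi_{ij})$, then $X_n + \eta$ is obtained by regluing $X_n$ with the automorphisms $1 + t^n \xi_{ij}$. So the formula follows from \eqref{translation}.
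\end{proof}

\subsection{Quotient singularities}\label{quot_subsec}

Suppose that an involution of a smooth fourfold fixes a surface $M$ with normal bundle $N$. Along $M$, the quotient is locally $\{x_1 x_2 = x_3^2\} \times M$, where $x_1, x_2, x_3$ form a basis of $\mathrm{Sym}^2 N^\vee$. The equation generates $(\det N^\vee)^{\otimes 2}$, so there is a natural isomorphism
\begin{equation}\label{T1A1}
\cT^1 \cong (\det N)^{\otimes 2}.
\end{equation}
An invariant vector field $\xi$ acts on this line bundle by the Lie derivative. In particular, if $\sigma$ is constant in coordinates which linearize the involution, then
\begin{equation}\label{trace}
\xi \cdot \sigma = -2 \tr (d\xi|_N) \, \sigma.
\end{equation}

The next lemma is the argument of Schlessinger \cite{Schlessinger71}.

\begin{lemma}\label{depth}
Let a finite group act linearly on $\bC^4$, freely in codimension one. Then the sheaf $\cT^1$ of the quotient has no nonzero section supported at the origin.
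\end{lemma}

\begin{proof}
Let $U$ be the quotient of a small ball and $U^*$ the complement of the origin. The sheaf $\cT^0$ consists of the invariant vector fields. Hence $H^1(U^*, \cT^0) = 0$, because $H^1(\cO)$ vanishes on a punctured ball of dimension four. So a first order deformation which is locally trivial on $U^*$ is trivial on $U^*$. As $U$ is normal, the trivialization extends to $U$.
\end{proof}

Let $H$ be the dihedral group of order eight, acting on the pairs $(u, v) \in \bC^2 \times \bC^2$ by signed permutations. Its two classes of reflections are represented by those fixing $M_0 = \{v = 0\}$ and $M_1 = \{u = v\}$. The singular locus of $\bC^4/H$ has two branches, with normalizations $M_i/\pm 1$. By \eqref{T1A1} and Lemma \ref{depth},
\begin{equation}\label{T1B2}
\cT^1 \subseteq \cO_{M_0/\pm 1} \oplus \cO_{M_1/\pm 1}.
\end{equation}

\begin{proposition}[\cite{EG02,Losev12}]\label{CM}
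There is a flat affine family $\cV \to \bC^2$ with central fiber $\bC^4/H$ such that
\begin{enumerate}
\item its fibers are smooth outside the zero locus of a nonzero homogeneous polynomial $\Delta$;
\item its Kodaira--Spencer map is an isomorphism onto the pairs of constants in \eqref{T1B2}.
\end{enumerate}
\end{proposition}

\begin{proof}
We recall how this follows from the cited papers. The centers of the rational Cherednik algebras $\mathsf{H}_{0,c}$ of $H$ form a graded flat deformation of $\bC[u, v]^H$ over $\bC[c_0, c_1]$, where $\deg c_i = 2$ \cite[Theorems 1.3, 1.6 and 3.1]{EG02}. Its general fiber is smooth, since $H$ is the wreath product $\bZ/2 \wr S_2$ \cite[Corollary 1.14]{EG02}. Formally at a general point of $M_i$, it is the product of a smooth factor with the corresponding family for $\bZ/2$ \cite[Theorem 1.2.1]{Losev12}. After rescaling, the latter is $x_1 x_2 - x_3^2 = c_i^2$.

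Twisting by the four characters of $H$ changes the signs of $c_0$ and $c_1$ independently, and acts trivially on the central fiber. The family therefore descends to a flat family over $\bC[c_0^2, c_1^2]$. The Kodaira--Spencer class of the coordinate $c_i^2$ is nonzero on $M_i$ and zero on the other branch. It is constant because it has weight $-4$.
\end{proof}

\section{The Coble surface}\label{coble_sec}

We consider $Q = \bP^1 \times \bP^1$ with affine coordinates $(a, b)$, and the group $\Gamma \cong \bZ/4$ generated by
\[
\gamma(a, b) = (b, -a).
\]
The points $o = (0, 0)$ and $o' = (\infty, \infty)$ are fixed by $\gamma$, with eigenvalues $\pm\sqrt{-1}$. The points $q = (0, \infty)$ and $q' = (\infty, 0)$ are exchanged by $\gamma$, and $\gamma^2$ acts by $-1$ on their tangent spaces. The action is free elsewhere. Thus $Z_0 = Q/\Gamma$ has singularities $2A_3 + A_1$ and Picard number one. Set $h = -K_{Z_0}$, so that $h^2 = 2$.

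The invariant sections $x = 1$, $y = a^2 b^2$, $z = a^2 + b^2$ of $-K_Q$ have no common zero, so they define a double cover $Z_0 \to \bP^2$. With the invariant section $w = ab(a^2 - b^2)$ of $-2K_Q$, we get
\begin{equation}\label{Z0eq}
Z_0 = \{w^2 = xy(z^2 - 4xy)\} \subseteq \bP(1, 1, 1, 2).
\end{equation}
In particular $h^0(Z_0, 2h) = 7$.

Given three smooth points $p_1, p_2, p_3 \in Z_0$, let $Z$ be their blow-up, with exceptional curves $e_1, e_2, e_3$. Let $W$ be the blow-up of $Q$ at their twelve preimages, so that $Z = W/\Gamma$. The goal of this section is the following theorem.

\begin{theorem}\label{mainCoble}
The points $p_1, p_2, p_3$ can be chosen so that
\begin{enumerate}[(i)]
\item\label{Coble1} $|-2K_Z|$ contains a smooth rational curve $B$ disjoint from $\Sing Z$, and $H^0(W, \omega_W^{-2})$ is spanned by the $\Gamma$-invariant section $s$ defining the preimage of $B$;

\item\label{Coble2} there are involutions $\iota_1, \iota_2, \iota_3$ of $W$ which normalize $\Gamma$ and fix $s$, such that $\iota_j$ acts on $N^1(Z)$ as the reflection in $r_j = h - 2e_j$;

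\item\label{Coble3} the map
\[
\mu \colon H^1(W, T_W)^\Gamma \to H^1(W, \omega_W^{-2})^\Gamma
\]
induced by the Lie derivative $\xi \mapsto L_\xi s$ is surjective, and each $\iota_j$ acts trivially on its kernel;

\item\label{Coble4} no nonzero element of $H^1(W, \omega_W^{-2})^\Gamma$ is fixed by both $\iota_1$ and $\iota_2$.
\end{enumerate}
\end{theorem}

The points will be the nodes of a curve in $|2h|$. Let $V$ be the scheme of tuples $(C, p_1, p_2, p_3)$, where $C \in |2h|$ is an irreducible curve in the smooth locus of $Z_0$ with nodes at three distinct points $p_j$. Since $p_a(C) = 3$, such a curve is rational and has no other singularities.

\begin{lemma}\label{Severi}
The scheme $V$ is nonempty and smooth of dimension three. Each of the three maps $p_j \colon V \to Z_0$ is smooth.
\end{lemma}

\begin{proof}
Let $C_1, C_2 \in |h|$ be the preimages of two general tangent lines to the conic $z^2 = 4xy$. They are irreducible rational curves with one node each, they avoid $\Sing Z_0$, and they meet transversally in two other points. A section of $2h$ through the four nodes of $C_1 + C_2$ induces a section of a line bundle of degree $4 - 2 - 2 = 0$ on the normalization of each $C_i$. So these sections form a space of dimension at most three, and the four nodes impose independent conditions on $|2h|$. We can therefore smooth one point of $C_1 \cap C_2$ and keep the other three nodes. This gives a point of $V$.

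Take any point of $V$, and let $s_0$ be the equation of $C$. The tangent space of $V$ there is the space of sections $s'$ of $2h$ vanishing at the nodes, modulo $s_0$. It has dimension at least $7 - 3 - 1 = 3$. It injects into the sections of a line bundle of degree $8 - 6 = 2$ on the normalization of $C$. Hence it is isomorphic to $H^0(\bP^1, \cO(2))$. As $V$ has dimension at least three everywhere, it is smooth.

In local coordinates at $p_j$ write $s_0 = z_1 z_2$ and $s' = \beta_1 z_1 + \beta_2 z_2 + \cdots$. The velocity of the node is $-(\beta_2, \beta_1)$. The numbers $\beta_1, \beta_2$ are the values of the section of $\cO(2)$ at the two points over $p_j$, so they can be prescribed freely.
\end{proof}

By Lemma \ref{Severi}, we can fix a point of $V$ such that $xyz(z^2 - 4xy)$ does not vanish at any $p_j$. Let $B \subseteq Z$ be the proper transform of $C$.

\begin{lemma}\label{Bertini}
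For each $j$ there is an involution $\bar\iota_j$ of $Z$ which fixes the section of $-2K_Z$ defining $B$ and acts on $N^1(Z)$ as the reflection in $r_j$. The restrictions of $\bar\iota_1$ and $\bar\iota_2$ to $B$ are nontrivial and distinct.
\end{lemma}

\begin{proof}
Let $S_j$ be the blow-up of $Z_0$ at $p_j$ alone. The pencil $|-K_{S_j}| = |h - e_j|$ comes from the lines through the image of $p_j$ in $\bP^2$. By \eqref{Z0eq}, the only lines whose preimage is not integral are the three coordinate lines. By the choice of $p_j$, every member of the pencil is therefore integral. Since $K_{S_j}^2 = 1$, the divisor $-K_{S_j}$ is ample.

So $S_j$ is a del Pezzo surface of degree one with du Val singularities. It is a sextic $\{y_3^2 = \Phi(y_0, y_1, y_2)\}$ in $\bP(1, 1, 2, 3)$ \cite{HW81}. Its Bertini involution $y_3 \mapsto -y_3$ changes the sign of the residue form, and so acts trivially on $H^0(-2K_{S_j})$. The proper transform of $C$ is an irreducible member of $|-2K_{S_j}|$. It is thus a double cover $y_3^2 = \phi(y_0, y_1)$ of $\bP^1$, and its two remaining nodes lie on $y_3 = 0$. They are fixed, so the involution lifts to an involution $\bar\iota_j$ of $Z$.

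The quotient $\bP(1, 1, 2)$ of $S_j$ has Picard number one. Hence $\bar\iota_j$ fixes $h - e_j$ and changes the sign of the orthogonal class $r_j$. It also fixes $e_k$ for $k \neq j$. So it is the reflection in $r_j$.

The curve $C$ is not the preimage of a conic, since its nodes are off the ramification curve. Its equation therefore involves $w$, and $C$ maps isomorphically onto a plane quartic. On $B$, the map $\bar\iota_j$ is the involution defined by projecting this quartic from the node $p_j$. Two distinct points of the quartic, one of them general, cannot be collinear both with $p_1$ and with $p_2$. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainCoble}]
We have $B \in |-2K_Z|$ and $B^2 = -4$. The map $W \to Z$ is \'etale over $B$, so the preimage of $B$ consists of four disjoint $(-4)$-curves. This gives \eqref{Coble1}.

Over the smooth locus of $Z$, the map $W \to Z$ is the universal cover. Hence $\bar\iota_j$ lifts to an automorphism $\iota_j$ of $W$ normalizing $\Gamma$. We choose the lift so that it fixes a point over a smooth fixed point of $\bar\iota_j$. Then $\iota_j$ is an involution, and \eqref{Coble2} follows from Lemma \ref{Bertini}.

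The space $H^0(Q, T_Q)^\Gamma$ is spanned by $\theta = a\partial_a + b\partial_b$, which vanishes only at $o, o', q, q'$. Thus
\begin{equation}\label{cohW}
H^0(W, T_W)^\Gamma = 0, \qquad H^1(W, T_W)^\Gamma = \Bigl(\bigoplus_j T_{p_j} Z_0\Bigr) \Big/ \bC\theta, \qquad H^2(W, T_W) = 0.
\end{equation}
The middle space equals $H^1(Z, T_Z)$. It has dimension five, and it parametrizes the first order deformations of $Z$ obtained by moving the $p_j$. The target of $\mu$ is
\begin{equation}\label{adjoint}
H^1(Z, \cO_Z(B)) \cong H^1(B, N_{B/Z}) \cong H^1(B, \omega_B^{2}) \cong H^0(B, T_B)^\vee,
\end{equation}
by adjunction and Serre duality. It has dimension three.

The class $\mu(\eta)$ is the obstruction to extending $s$ along the deformation $\eta$. So $\ker \mu$ is the image of the tangent space of $V$. This space has dimension three and contains the direction given by $\theta$, which maps to zero. Hence $\dim \ker \mu \leqslant 2$ and $\mu$ is surjective. The involutions of Lemma \ref{Bertini} exist in the family over a neighborhood of our point of $V$, and act trivially on the base. They therefore fix all Kodaira--Spencer classes of this family, which proves \eqref{Coble3}.

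Since $s$ is fixed by the $\iota_j$, the isomorphisms \eqref{adjoint} are equivariant. The representation $H^0(B, T_B)$ of $\Aut(B)$ is self-dual. A nontrivial involution of $\bP^1$ fixes only the vector fields vanishing at its two fixed points, and these points determine the involution. So \eqref{Coble4} follows from the last statement of Lemma \ref{Bertini}.
\end{proof}

\section{The quotient fourfold}\label{quot_sec}

We consider the surface $W$ of Theorem \ref{mainCoble}. Let $G \subseteq \Aut(W \times W)$ be the group generated by $(\gamma, \gamma^{-1})$ and the exchange of the factors. It is dihedral of order eight. Set
\[
X = (W \times W)/G.
\]
This is a normal, Cohen--Macaulay and $\bQ$-factorial projective variety with $H^i(\cO_X) = 0$ for $i > 0$. The map $D \mapsto \pr_1^* D + \pr_2^* D$ identifies $N^1(Z) = N^1(W)^\Gamma$ with $N^1(X)$. Thus $\rho(X) = 4$.

The involutions $(\iota_j, \iota_j)$ normalize $G$, and we again write $\iota_j$ for the induced involutions of $X$. The involution $(\gamma^2, 1)$ also normalizes $G$. It induces an auxiliary involution $\iota_0$ of $X$. This section is devoted to the following theorem.

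\begin{theorem}\label{mainSmoothing}
There is a flat projective scheme $\cX$ over $\bC[[t]]$ with special fiber $X$ such that
\begin{enumerate}[(i)]
\item\label{Sm1} $\iota_1, \iota_2, \iota_3$ extend to involutions of $\cX$ over $\bC[[t]]$;
\item\label{Sm2} the geometric generic fiber $\Xg$ has exactly three singular points, two of type $\frac12(1, 1, 1, 1)$ and one of type $\frac14(1, 1, 3, 3)$.
\end{enumerate}
\end{theorem}

\subsection{The singularities of \texorpdfstring{$X$}{X}}

The four reflections in $G$ fix the four graphs
\[
W_k = \{(x, \gamma^k x) \mid x \in W\}, \qquad k \in \bZ/4.
\]
We identify $W_k$ with $W$ by the first projection. The element $(\gamma, \gamma^{-1})$ maps $W_k$ to $W_{k+2}$, and the stabilizer of $W_k$ acts on it through $\langle \gamma^2 \rangle$. So the graphs give two surfaces in $\Sing X$, according to the parity of $k$. Their normalizations $F_0$ and $F_1$ are copies of $W/\langle \gamma^2 \rangle$. Let $\nu \colon F_0 \sqcup F_1 \to X$ be the natural map.

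The nontrivial powers of $(\gamma, \gamma^{-1})$ have only isolated fixed points. Table \ref{singX} lists all singularities of $X$. The points in its first three rows lie on the two surfaces, and the remaining three points are isolated.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
Point of $W \times W$ & Stabilizer & Germ of $X$ & Number \\
\midrule
on exactly one graph, $x \notin \{o, o', q, q'\}$ & $\bZ/2$ & $A_1 \times \bC^2$ & \\
$(q, q)$, $(q, q')$ & $(\bZ/2)^2$ & $A_1 \times A_1$ & 2 \\
$(o, o)$, $(o', o')$ & $G$ & $\bC^4/H$ & 2 \\
$(o, q)$, $(o', q)$ & $\bZ/2$ & $\frac12(1, 1, 1, 1)$ & 2 \\
$(o, o')$ & $\bZ/4$ & $\frac14(1, 1, 3, 3)$ & 1 \\
\bottomrule
\end{tabular}
\medskip
\caption{The singularities of $X$.}
\label{singX}
\end{table}

Since $G$ acts freely in codimension one, $\cT^0$ is the sheaf of $G$-invariant vector fields. By the K\"unneth formula,
\begin{equation}\label{cohT0}
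H^i(X, \cT^0) = H^i(W, T_W)^\Gamma.
\end{equation}
By \eqref{cohW}, this vanishes for $i = 0$ and $i = 2$.

The normal bundle of $W_k$ is $T_W$. Let $\cL$ be the line bundle on $F_0 \sqcup F_1$ to which $\omega_W^{-2}$ descends. By \eqref{T1A1} and Lemma \ref{depth}, we have $\cT^1 \subseteq \nu_* \cL$, with equality outside finitely many points. In particular, $\cT^1$ vanishes at the three isolated singularities. We choose a general pair $(\alpha_0, \alpha_1) \in \bC^2$ and set
\[
\sigma = (\alpha_0 s, \alpha_1 s) \in H^0(\nu_* \cL).
\]

\begin{proposition}\label{models}
We have $\cT^1 = \nu_* \cL$. Every deformation of $X$ over $R_n$ with initial class $\sigma$ extends locally to $R_{n+1}$. For a formal deformation with initial class $\sigma$, the completed local ring at any point of the image of $\nu$ becomes regular after inverting $t$.
\end{proposition}

\begin{proof}
Outside the image of $\nu$, all deformations are locally trivial. At each point $x$ of the image we give a family $\cV$, with $\sigma$ in the image of $\kappa$, for which
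\[
\cT^0_x \cdot \sigma + \kappa(\bC^r) = (\nu_* \cL)_x.
\]
This proves the first statement and verifies \eqref{versal}. The other two statements then follow from Lemma \ref{local}, once we check that the generic fiber of $\varphi^* \cV$ is smooth.

\emph{The germ $A_1 \times \bC^2$.} The zero locus of $s$ is smooth. So in suitable coordinates, $\sigma$ is the initial class of $x_1 x_2 - x_3^2 = t$ or of $x_1 x_2 - x_3^2 = t z_1$, where $z_1, z_2$ are coordinates on $\bC^2$. Both families are smooth for $t \neq 0$. In the first case, the multiples of the Euler field of $A_1$ by functions of $z_1, z_2$ produce all of $(\nu_* \cL)_x$. In the second case, the multiples of $\partial/\partial z_1$ do so.

For the other two germs, note that the stabilizers in $\Gamma$ of $o, o', q, q'$ have determinant one. They therefore preserve the local two-form $s^{-1/2}$. By the equivariant Darboux theorem, we can choose coordinates in which the action is linear and $s$ is constant. Then $\sigma$ is a pair of nonzero constants.

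\emph{The germ $A_1 \times A_1$.} Let $\cV$ be the product of the two families $x_1 x_2 - x_3^2 = \text{const}$, with independent constants. It is smooth where both constants are nonzero. The Euler field of one factor, multiplied by functions on the other factor, produces one of the two summands of $(\nu_* \cL)_x$. Exchanging the factors gives the other summand.

\emph{The germ $\bC^4/H$.} Here the tangent representation of $G$ is the sum of two copies of its two-dimensional irreducible representation, so we are in the setting of \S\ref{quot_subsec}. Let $\cV$ be the family of Proposition \ref{CM}. The image of $\kappa$ consists of the pairs of constants. For a homogeneous polynomial $g$ on $\bC^2$ of even degree $d > 0$, consider the $H$-invariant vector field
\[
\xi = g(u)(u_1 \partial_{u_1} + u_2 \partial_{u_2}) + g(v)(v_1 \partial_{v_1} + v_2 \partial_{v_2}).
\]
The trace of $d\xi$ on the normal bundle is $0$ along $M_0$, and $(d + 2) g$ along $M_1$. By \eqref{trace}, the space $\cT^0_x \cdot \sigma$ thus contains the maximal ideal of $\cO_{M_1/\pm 1}$. The substitution $(u, v) \mapsto (u + v, u - v)$ normalizes $H$ and exchanges the two branches. So $\cT^0_x \cdot \sigma$ also contains the maximal ideal of $\cO_{M_0/\pm 1}$, as required. Finally, $\Delta(\kappa^{-1}(\sigma)) \neq 0$ at both points of this type, since $(\alpha_0, \alpha_1)$ is general. As $\Delta$ is homogeneous, it follows that $\Delta(\varphi(t)) \neq 0$.
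\end{proof}

\subsection{Construction of the smoothing}

By Proposition \ref{models},
\[
H^i(X, \cT^1) = H^i(W, \omega_W^{-2})^{\gamma^2} \oplus H^i(W, \omega_W^{-2})^{\gamma^2}.
\]
We need the action of the four involutions on this space. Each of them preserves $F_0$ and $F_1$. For $j = 1, 2, 3$, the involution $\iota_j$ acts on each summand as the automorphism $\iota_j$ of $W$, possibly composed with $\gamma$. The element $(\gamma^2, 1)$ maps $W_k$ to $W_{k+2}$ by $\gamma^2$, and $(\gamma, \gamma^{-1})$ maps it back by $\gamma$. So $\iota_0$ acts on each summand as $\gamma$.

Let
\[
\Pi \colon H^1(X, \cT^1) \to H^1(W, \omega_W^{-2})^\Gamma
\]
be the projection to the first summand followed by averaging over $\Gamma$. It commutes with the four involutions, where $\iota_0$ acts trivially on the target.

\begin{lemma}\label{actions}
With notation as above:
\begin{enumerate}[(i)]
\item\label{act1} The involutions $\iota_0, \dots, \iota_3$ act trivially on $H^0(\cT^1)$.
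\item\label{act2} The map $H^1(\cT^0) \to H^1(W, \omega_W^{-2})^\Gamma$ given by $\eta \mapsto \Pi(\eta \cdot \sigma)$ is surjective, and $\iota_0, \dots, \iota_3$ act trivially on its kernel.
\item\label{act3} No nonzero element of $H^1(\cT^1)$ is fixed by all of $\iota_0, \dots, \iota_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each summand of $H^0(\cT^1)$ is spanned by $s$, which is fixed by $\Gamma$ and by the $\iota_j$. This gives \eqref{act1}.

Represent $\eta \in H^1(W, T_W)^\Gamma$ by an invariant cocycle $(\xi_{ij})$ on a cover $(U_i)$ of $W$. Near the diagonal, the class corresponding to $\eta$ under \eqref{cohT0} is given by the vector fields $(\xi_{ij}, \xi_{ij})$ on the cover $(U_i \times U_i)$. They act on $\sigma$ by the Lie derivative. Hence $\Pi(\eta \cdot \sigma) = \alpha_0 \mu(\eta)$. The involution $\iota_0$ acts trivially on all of \eqref{cohT0}. So \eqref{act2} follows from Theorem \ref{mainCoble} \eqref{Coble3}.

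The part of $H^1(\cT^1)$ fixed by $\iota_0$ is a sum of two copies of $H^1(W, \omega_W^{-2})^\Gamma$. So \eqref{act3} follows from Theorem \ref{mainCoble} \eqref{Coble4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainSmoothing}]
The group $\Aut(X)$ acts on the isomorphism classes of deformations of $X$ over $R_n$. We construct a compatible sequence $X_1, X_2, \dots$ of deformations with initial class $\sigma$, such that each $X_n$ is fixed by $\iota_0, \dots, \iota_3$ and extends to $R_{n+1}$.

Suppose that $X_{n-1}$ has been constructed, with $X_0 = X$, and choose an extension $X_n$. For $n = 1$ we choose it with initial class $\sigma$, which is possible by \eqref{T1seq}. By Proposition \ref{models}, the class $\ob(X_n)$ is defined. By Lemma \ref{global} and Lemma \ref{actions} \eqref{act2}, we can add an element of $H^1(\cT^0)$ to $X_n$ so that
\begin{equation}\label{half}
\Pi(\ob(X_n)) = 0.
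\end{equation}

\begin{claim}\label{fixed}
An extension satisfying \eqref{half} is fixed by $\iota_0, \dots, \iota_3$.
\end{claim}

\begin{proof}[Proof of Claim \ref{fixed}]
Let $\iota$ be one of the four involutions. Since it fixes $X_{n-1}$, it acts as an affine involution on the $T^1$-torsor of extensions of $X_{n-1}$. The difference $d = \iota^* X_n - X_n \in T^1$ therefore satisfies $\iota^* d = -d$. By Lemma \ref{actions} \eqref{act1}, the image of $d$ in $H^0(\cT^1)$ is zero, so $d \in H^1(\cT^0)$. Both $X_n$ and $\iota^* X_n$ satisfy \eqref{half}. Hence $\Pi(d \cdot \sigma) = 0$ by Lemma \ref{global}. Now Lemma \ref{actions} \eqref{act2} gives $\iota^* d = d$, and so $d = 0$.
\end{proof}

By Claim \ref{fixed}, the class $\ob(X_n)$ is fixed by all four involutions. It vanishes by Lemma \ref{actions} \eqref{act3}. So $X_n$ extends to $R_{n+1}$, and the induction continues.

Since $H^0(\cT^0) = 0$, each $\iota_j$ has a unique lift to $X_n$. These lifts are therefore compatible involutions. Since $H^2(\cO_X) = 0$, an ample line bundle on $X$ lifts to all $X_n$. By GAGA and Grothendieck's existence theorem, the formal deformation and its involutions come from a flat projective scheme $\cX$ over $\bC[[t]]$. This proves \eqref{Sm1}.

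By Proposition \ref{models}, a singular point of the generic fiber can only specialize to one of the three isolated singularities $x$ of $X$. There $\cT^1_x = 0$, so $\widehat{\cO}_{\cX, x} \cong \widehat{\cO}_{X, x}[[t]]$. Each of the three points thus gives exactly one singular point of $\Xg$, of the same type. This proves \eqref{Sm2}.
\end{proof}

\section{The fourfold of Picard number nine}\label{nine_sec}

We consider the family $\cX$ of Theorem \ref{mainSmoothing}. An algebraic closure of $\bC((t))$ is isomorphic to $\bC$ as a field. We fix such an isomorphism and regard $\Xg$ as a complex projective variety. It is $\bQ$-factorial, because it has only quotient singularities. The fourfold of Theorem \ref{mainthm} will be a resolution of $\Xg$.

\subsection{The Picard number of \texorpdfstring{$\Xg$}{the generic fiber}}

Since $H^1(\cO_X) = H^2(\cO_X) = 0$, we have $\Pic \cX = \Pic X$. Restricting to $\Xg$ gives a map $N^1(X) = (\Pic X)_\bQ \to N^1(\Xg)$. It preserves intersection numbers and commutes with the $\iota_j$.

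\begin{proposition}\label{Picard}
The map $N^1(X) \to N^1(\Xg)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $A$ be a relatively very ample divisor on $\cX$. By the Hodge index theorem, a Cartier divisor $M$ on either fiber is numerically trivial if and only if $M \cdot A^3 = M^2 \cdot A^2 = 0$ \cite[Theorem 9.6.3]{Kleiman05}. This gives injectivity.

Let $D$ be a Cartier divisor on $\Xg$. It is defined over $\bC((c))$ with $t = c^{2m}$ for some $m$. Let $\cX'$ be the base change of $\cX$ to $\bC[[c]]$, which is normal, and let $\cD$ be the closure of $D$ in $\cX'$.

We claim that $\cD$ is Cartier at the generic point of $\nu(F_i)$. Let $k$ be the function field of $F_i$. The completed local ring of $\cX'$ at this point is
\[
k[[x_1, x_2, x_3, c]] / (x_1 x_2 - x_3^2 - \varepsilon c^{2m}),
\]
where $\varepsilon$ is a unit. After rescaling $x_1, x_2, x_3$, we may assume that $\varepsilon \in k$. By \eqref{T1A1}, the function $\varepsilon$ is the quotient of $\alpha_i s$ by the square of a rational anticanonical section. It has odd order along the preimage of $B$, so $-\varepsilon$ is not a square in $k$. After adjoining $\delta = \sqrt{-\varepsilon}$, the equation becomes
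\[
x_1 x_2 = (x_3 - \delta c^m)(x_3 + \delta c^m).
\]
The class group of this singularity is infinite cyclic, and the two divisors $\{x_1 = x_3 \pm \delta c^m = 0\}$ are opposite generators \cite[2.2.7]{Kollar91}. So Galois conjugation acts on it by $-1$. The class of $\cD$ is Galois invariant, hence zero, which proves the claim.

The locus $\Sigma$ where $\cD$ is not Cartier is therefore a closed subset of $X$ of dimension at most one. Since $X$ is $\bQ$-factorial and line bundles on $X$ lift, there are an integer $\ell > 0$ and $L \in \Pic \cX$ such that $M = \ell \cD - L$ is trivial on $X \setminus \Sigma$. Two general members of $|A|$ cut out a flat family of surfaces in $\cX'$ which avoids $\Sigma$. On this family $M$ is Cartier, and it is trivial on the special fiber. Hence $M \cdot A^3 = M^2 \cdot A^2 = 0$ on $\Xg$, and $\ell D$ is numerically equivalent to $L$.
\end{proof}

\subsection{Construction of the resolution}

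\begin{lemma}\label{resolution}
There is a projective resolution $Y \to \Xg$ with exactly five exceptional prime divisors, to which all automorphisms of $\Xg$ lift.
\end{lemma}

\begin{proof}
We take the normalized blow-up of the three singular points, and then blow up the reduced singular locus of the result. Automorphisms lift through both steps. A point of type $\frac12(1, 1, 1, 1)$ is resolved in the first step, by one divisor.

The point of type $\frac14(1, 1, 3, 3)$ is toric. Its cone is spanned by the standard basis $\epsilon_1, \dots, \epsilon_4$, in the lattice generated by $\bZ^4$ and
\[
v_1 = \tfrac14(1, 1, 3, 3), \qquad v_2 = \tfrac14(2, 2, 2, 2), \qquad v_3 = \tfrac14(3, 3, 1, 1).
\]
Grade the monomials by their degrees in the first two and the last two variables. The maximal ideal is generated by the monomials of bidegree $(1, 1)$, $(4, 0)$ and $(0, 4)$. So the fan of its normalized blow-up consists of the domains of linearity of
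\[
\min(n' + n'', 4n', 4n''), \qquad n' = \min(n_1,n_2), \quad n'' = \min(n_3,n_4).
\]
These are the cones
\[
\langle \epsilon_i, \epsilon_3, \epsilon_4, v_1 \rangle, \qquad
\langle \epsilon_1, \epsilon_2, \epsilon_j, v_3 \rangle, \qquad
\langle \epsilon_i, \epsilon_j, v_1, v_3 \rangle,
\]
with $i \in \{1, 2\}$ and $j \in \{3, 4\}$. The lattice has covolume $\frac14$. The cones of the first two kinds have determinant $\pm\frac14$, so they are smooth. Those of the third kind have determinant $\pm\frac12$, and $v_1 + v_3 = 2v_2$. They give transversal $A_1$ singularities along the smooth irreducible surface corresponding to $\langle v_1, v_3 \rangle$. The second blow-up inserts $v_2$ and resolves them. This point thus contributes three divisors.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $Y$ be as in Lemma \ref{resolution}. By Theorem \ref{mainSmoothing}, it carries involutions $\iota_1, \iota_2, \iota_3$. By Proposition \ref{Picard}, there is an equivariant decomposition
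\[
N^1(Y) = N^1(Z) \oplus \bQ^5,
\]
where the involutions act on the second summand by permuting the exceptional divisors. In particular $\rho(Y) = 9$.

Next we show that $Y$ is rationally connected. The locus in $W \times W$ where $G$ does not act freely has codimension two. So there is a very free rational curve which avoids it \cite[II.3.7]{Kollar96}. Its image is a very free curve in the smooth locus of $X$. Such a curve is unobstructed, and it deforms to a very free curve in the smooth locus of $\Xg$. Hence $Y$ is rationally connected \cite[IV.3.7]{Kollar96}.

On $N^1(Z)$, the involution $\iota_j$ is the reflection $D \mapsto D + (D \cdot r_j) r_j$. The classes $r_1, r_2, r_3$ form a basis of $K_Z^\perp$, with
\[
r_j^2 = -2, \qquad r_j \cdot r_k = 2 \quad (j \neq k).
\]
This is the geometric representation of the Coxeter group $\bZ/2 * \bZ/2 * \bZ/2$, which is faithful \cite[\S5.4]{Humphreys90}. This proves (i).

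Let $f = \iota_1 \iota_2 \iota_3$. Multiplying the three reflections, we find that the characteristic polynomial of $f^*$ on $N^1(Z)$ is
\[
(T - 1)(T + 1)(T^2 - 18T + 1).
\]
The roots of the last factor are $\lambda^{\pm 1}$ with $\lambda = 9 + 4\sqrt{5}$. Let $d_\pm$ be the corresponding eigenvectors, viewed on $W$. They satisfy $d_\pm^2 = 0$, and $d_+ \cdot d_- \neq 0$ since the intersection form on $N^1(Z)$ is nondegenerate. The intersection numbers of the corresponding classes $D_\pm$ on $Y$ can be computed on $X$, and hence on $W \times W$:
\[
D_+^2 \cdot D_-^2 = \tfrac18 (\pr_1^* d_+ + \pr_2^* d_+)^2 \cdot (\pr_1^* d_- + \pr_2^* d_-)^2 = \tfrac12 (d_+ \cdot d_-)^2 \neq 0.
\]
Now (ii) follows from Lemma \ref{primitive}.
\end{proof}

\end{document}
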